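# Triple product $p$-adic $L$-functions on the eigencurve: all levels, all balanced critical values, and the exponent of growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any prime $p$ we consider three Coleman families of arbitrary tame levels, characters and slopes. We construct a four-variable $p$-adic $L$-function on the product of the three components of the eigencurve with the cyclotomic weight space. It interpolates the primitive Garrett $L$-function at all balanced critical points, with the Euler factor predicted by Coates and Perrin-Riou, and it satisfies a functional equation. Its cyclotomic growth is $O(\log^{2\sigma})$, where $\sigma$ is the sum of the slopes, and this exponent cannot be lowered in general. The main new tool is a criterion of overconvergence for analytic families of $q$-expansions.

## 1. Introduction

### What should a $p$-adic triple product interpolate?

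The conjectures of [Co-PeRi] and [Pa94] ask for a $p$-adic analytic function that gives all the critical values of a primitive $L$-function, with only the Euler factor at $p$ modified. Its growth should be governed by the slopes. We prove this in families for triple products of balanced weights.

### The data: three Coleman families

Let $p$ be any prime, and fix an isomorphism $\mathbb C\cong\mathbb C_p$. Put $\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$. Let $\Gamma=1+\mathbf p\mathbb Z_p$ and $\gamma_0=1+\mathbf p$. Let $N$ be prime to $p$, with divisors $N_1,N_2,N_3$, and set
$$Y=(\mathbb Z/N\mathbb Z)^\times\times\mathbb Z_p^\times,\qquad X=\operatorname{Hom}_{cont}(Y,\mathbb C_p^\times).$$
The point $(j,\chi)\in X$ is the product of $z\mapsto z^j$ and a Dirichlet character $\chi \bmod Np^n$. For $y\in X$ and $b\in\mathbb Z_p^\times$ we write $y[b]=y(1,b)$.

Call a point of the cuspidal eigencurve of tame level $N_i$ ([CoM], [Buz]) *regular* if its eigenform $f$ is a classical cusp form of weight $k\ge2$ and level $N_ip^n$ such that:

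1. the generalized eigenspace of $f$ for $U=U_p$ and the $T_v$ ($v\nmid N_ip$), among overconvergent forms of its weight and character, is a line;
2. $f$ is not the image of an overconvergent form of weight $2-k$ under $\theta^{k-1}$, where $\theta=q\,d/dq$.

Condition 1 forces $f$ to be new at $N_i$. Conversely, an $N_i$-new form of slope $<k-1$ is regular unless it comes from a double root of a Hecke polynomial [Col96]. A $p$-stabilized newform of slope $k-1$ is regular if it satisfies condition 2 (for odd $p$ see [Bel]).

A *Coleman family* $\mathcal C_i$ is the normalization of a whole irreducible component, over $\mathbb C_p$, that contains a regular point. It carries an eigenform $\mathbf f_i$ and a weight map $\kappa_i:\mathcal C_i\to X$. Near a regular point of weight $(k,\psi)$ the map $\kappa_i$ is an isomorphism, and the points of weight $(k',\psi)$ with $k'$ large are regular. Put
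$$\mathcal C=\mathcal C_1\times\mathcal C_2\times\mathcal C_3,\qquad \lambda=a_p(\mathbf f_1)a_p(\mathbf f_2)a_p(\mathbf f_3),\qquad \sigma(x)=\operatorname{ord}_p\lambda(x).$$
A point of $\mathcal C$ is regular if its three coordinates are.

### Earlier work

Building on [Boe-Pa], Panchishkin [Pa06] describes a four-variable function near a fixed triple of weights, for $p\ge5$. Its interpolation formula requires three characters to be ramified at every prime dividing $Np$, and it omits the Euler factors at $N$. Its growth is $o(\log^{[2\sigma]+1})$. Central values alone are interpolated in [GS].

The most complete result known to us is that of Hsieh and Yamana [HsY]. They obtain all balanced critical values of the primitive $L$-function for *ordinary* families of *squarefree* level and *trivial* tame character. They also announce an extension to finite slope and general level, which we have not seen and do not use.

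### What is proved here

The Main Theorem (§6) removes these restrictions on slopes, levels and characters. It is global on the eigencurve and includes regular points of critical slope. It also gives the functional equation, the bound $O(\log^{2\sigma})$, and open sets on which this bound is attained.

## 2. Generalities on triple products

We view Dirichlet characters as idele class characters, with $\chi_v(v)=\chi(v)$ for almost all primes $v$. Let $\mathbf e=\prod\mathbf e_v$ be the character of $\mathbb A/\mathbb Q$ with $\mathbf e_\infty(t)=e(t)=\exp(2\pi\mathrm it)$.

### Critical values

Let $x\in\mathcal C$ be regular, with forms $f_i$ of weights $(k_i,\psi_i)$ and unitary automorphic representations $\pi_i$. Put $K=k_1+k_2+k_3$ and $\psi=\psi_1\psi_2\psi_3$. Let
$$L(s)=L(f_1\otimes f_2\otimes f_3,s,\bar\chi)=\prod_vL_v(s).$$
At *every* prime, $L_v(s)$ and $\varepsilon_v(s)$ are the factors of the twisted tensor product of Weil–Deligne representations. Put
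$$\Lambda(s)=\Gamma_{\mathbb C}(s)\prod_{i=1}^3\Gamma_{\mathbb C}(s-k_i+1)\cdot L(s),\qquad \Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s).$$
The point $y=(j,\chi)$ is *critical* for $x$ if
$$\max k_i\le j\le K-2-\max k_i .$$
The weights are *balanced* if such a $j$ exists. Then $\Lambda$ is entire and satisfies the usual functional equation under $(s,\chi)\mapsto(K-2-s,\psi\bar\chi)$, with $\varepsilon_\infty=-(-1)^K$ ([PSRa], [Ik], [Ram]). Accordingly we put $y^*=\kappa_1\kappa_2\kappa_3\cdot(-2,1)\cdot y^{-1}$.

### The factor at $p$ and the periods

Let $\alpha_i$ be the unramified character of $\mathbb Q_p^\times$ with $\alpha_i(p)=a_p(f_i)$, and let $\beta_i=\psi_{i,p}|\cdot|^{1-k_i}\alpha_i^{-1}$. Define
$$(\zeta_0,\zeta_1,\zeta_2,\zeta_3)=(\alpha_1\alpha_2\alpha_3,\ \beta_1\alpha_2\alpha_3,\ \alpha_1\beta_2\alpha_3,\ \alpha_1\alpha_2\beta_3)\cdot\chi_p^{-1}|\cdot|^s .$$
With Tate's factor $\gamma(\zeta)=\varepsilon(0,\zeta,\mathbf e_p)L(1,\zeta^{-1})/L(0,\zeta)$, the modified Euler factor is
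$$\mathcal E_p(s)=L_p(s)^{-1}\prod_{i=0}^3\gamma(\zeta_i)^{-1}.$$
It is entire, because the $\zeta_i$ are the characters of a Weil–Deligne subrepresentation. The period is
$$\Omega(f_i)=\pi^{-1}\Gamma_{\mathbb C}(k_i)\,\gamma(\beta_i/\alpha_i)\,L^{(N_ip)}(1,\operatorname{Ad}\pi_i),$$
where the superscript indicates omitted Euler factors. It is nonzero by Lemma 7.1. If $f_i$ is a stabilization of a newform $f^\circ$ of level $N_i$ with Satake parameters $\alpha,\beta$, then up to a constant of the family
$$\Omega(f_i)=2^{k_i}(1-\beta/\alpha)(1-\beta/p\alpha)\langle f^\circ,f^\circ\rangle .$$

The *normalized critical value* is
$$L^*(x,y)=\frac{\mathcal E_p(j)\,\Lambda(j)}{\Omega(f_1)\Omega(f_2)\Omega(f_3)} .$$

### The factors at $N$

**Lemma 2.1.** *For $v\mid N$ there are analytic functions $A_v,\varepsilon_v$ on $\mathcal C\times X$ with values $L_v(j)^{-1}$, $\varepsilon_v(j)$ at all $(x,(j,\chi))$ with $x$ regular. The function $\varepsilon_v$ is a unit. On each component, $A_v$ is a polynomial in $y[v]^{-1}$ over $\mathcal O(\mathcal C)$ with constant term $1$.*

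*Proof* (compare [Dis]). The Weil–Deligne representation of $\mathbf f_i$ at $v$ has constant restriction to inertia. If its monodromy is generically nonzero, the underlying semisimple Weil representation has the form $\xi\oplus\xi|\cdot|$ everywhere. The monodromy then stays nonzero at regular points, since local components of cusp forms are generic.

By the Clebsch–Gordan rule, the twisted tensor product is therefore $\bigoplus_n\rho_n\otimes\mathrm{Sp}(n)$ at all regular points, for analytic families $\rho_n$ of Weil representations of constant inertial type. Locally, on a finite cover, the semisimplification of $\rho_n$ is a sum of unramified twists of fixed representations. Apply the formulas for local factors under unramified twist. ∎

The eight characters of the tensor product at $p$ are the $\zeta_i$ and the $|\cdot|/\zeta_i^*$, where $\zeta_i^*$ is attached to $y^*$. We have $\gamma(\zeta)\gamma(|\cdot|/\zeta)=\zeta(-1)$ and $\prod\zeta_i^*(-1)=\psi_p(-1)$. So the complex functional equation reads
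$$L^*(x,y)=\varepsilon(x,y)L^*(x,y^*),\qquad \varepsilon=-(\kappa_1\kappa_2\kappa_3)[-1]\prod_{v\mid N}\varepsilon_v. \tag{2.1}$$

## 3. The problem and the method

We want one function on $\mathcal C\times X$ whose values are the numbers $L^*(x,y)$. The construction has four ingredients.

- **Garrett's integral** [Ga87], [PSRa]. Our section at $p$ is modelled on that of [HsY]. At infinity we use the harmonic polynomials of [IZ].
- **A linear form on nearly overconvergent forms.** For such forms see [Urb], [AI], [GPR]. We build an elementary model of what is needed.
- **A criterion of overconvergence**, analogous to the Bernstein–Walsh theorem on polynomial approximation. Interpolation in the weight was used for the Eisenstein family in [AKW]. We combine the criterion with Panchishkin's device of lowering the level by $U^{2n}$.
- **Two sections at each $v\mid N$**, exchanged by the local functional equation. They give two coprime multiples of the primitive function. For an earlier use of a functional equation to remove poles see [Das].

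## 4. Nearly holomorphic and nearly overconvergent forms

Let $R=(4\pi\operatorname{Im}z)^{-1}$ and $P=1-24\sum\sigma_1(n)q^n-12R$. A nearly holomorphic form is a polynomial in $P$ whose coefficients are holomorphic modular forms [ShiAr]. The same holds in three variables. The operator $U$ sends $\sum a(n;R)q^n$ to $\sum a(pn;pR)q^n$. Write $g^{(p)}=g(q^p,R/p)$, so that $U(gh^{(p)})=U(g)h$.

### Results of Coleman

Let $Z_i(r)$ be the component of $\infty$ in the locus of $X_1(N_i\mathbf p)$ where the Hasse invariant has valuation $\le r$. Let $E_\kappa$ be the Eisenstein series with constant term $1$ whose weight equals $\kappa$ on $\Gamma$ and is trivial on the torsion of $Y$. Write $E_k$ when $\kappa(\gamma_0)=\gamma_0^k$, and put $E=E_1$.

The following hold for small $r>0$ ([CoPB, Part B], [CoM, §2], [Buz, §§6–7]).

- The supremum norm on $Z_i(0)$ is the $q$-expansion norm. The set $Z_i(r)\setminus Z_i(0)$ is a union of annuli, on which the Hasse valuation is proportional to the logarithm of the radius.
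- The map $U:\mathcal O(Z_i(r))\to\mathcal O(Z_i(pr))$ is bounded. Restriction from $Z_i(pr)$ to $Z_i(r)$ is compact.
- The coefficients of $E_\kappa$ lie in $\mathbb Z_p[[\kappa(\gamma_0)-1]]$. Over a given affinoid of $X$, the quotient $E_\kappa/E_\kappa^{(p)}$ is a function of absolute value $1$ on $Z_i(r)$.
- The functions $E^k/E_k$ are bounded on $Z_i(r)$, uniformly in $k\in\mathbb Z$.

### The Banach modules

Let $\mathcal B\subset\mathcal C_i$ be an affinoid with algebra $\mathcal A$. Let $\mathcal N_i(r,\rho)$ be the Banach module of series
$$E_{\kappa_i}\sum_{e\ge0}u_e\,(P/E^2)^e,\qquad u_e\in\mathcal O(Z_i(r))\hat\otimes\mathcal A,\quad \rho^e\|u_e\|\to0 .$$
Here $u_e$ lies in the diamond eigenspace that gives its term the weight $\kappa_i$. Put $\mathcal N_i(r)=\mathcal N_i(r,p)$.

Let $\mathcal N_i^{\rm fin}$ be the union over $r$ of the submodules of polynomials in $P$. The $T_v$ act on it as usual. It contains $\mathbf f_i$. At a classical weight, the corresponding space contains the nearly holomorphic forms of that weight and character, of all levels $N_ip^n$.

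The form $B=P-pP^{(p)}$ is holomorphic, and $\|B/E^2\|\le p$ on $Z_i(r)$ for small $r$. We have
$$U\Big(E_\kappa u\Big(\frac P{E^2}\Big)^e\Big)=E_\kappa\sum_{h=0}^e\binom eh p^h\Big(\frac P{E^2}\Big)^h\,U\Big(u\,\frac{E_\kappa}{E_\kappa^{(p)}}\Big(\frac{E^{(p)}}E\Big)^{2h}\Big(\frac B{E^2}\Big)^{e-h}\Big).$$
Hence $U:\mathcal N_i(r,p)\to\mathcal N_i(pr,p^2)$ is bounded. So $U$ is compact on $\mathcal N_i(r)$, and it has norm $O(p^{-J})$ on the quotient by the polynomials of degree $\le J$.

### The algebraic linear form

**Proposition 4.1.** *There is an effective divisor $\mathfrak D_i$ on $\mathcal C_i$, containing no regular point, and there are continuous $\mathcal A$-linear maps $\ell_i:\mathcal N_i(r)\to H^0(\mathcal B,\mathcal O(\mathfrak D_i))$, compatible with shrinking $\mathcal B$ and $r$, such that*
$$\ell_iU=a_p(\mathbf f_i)\ell_i,\qquad \ell_iT_v=a_v(\mathbf f_i)\ell_i\ \text{ on }\mathcal N_i^{\rm fin},\qquad \ell_i(\mathbf f_i)=1 .$$
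*At a regular point with eigenform $f$, the generalized eigenspace of $f$ in $\mathcal N_i^{\rm fin}$ is $\mathbb C_pf$.*

*Proof.* We begin with the last assertion. Suppose the generalized eigenspace contains an element of degree $e\ge1$ in $P$. On top coefficients, $U$ and $T_v$ act as $p^eU$ and $v^eT_v$. So there is a finite slope overconvergent eigenform $g$ of weight $k-2e$ such that $\theta^eg$ has the eigenvalues of $f$.

Comparing Hodge–Tate–Sen weights gives $\{0,k-1\}=\{e,k-1-e\}$, so $e=k-1$. Then $\theta^{k-1}g$ is a nonzero overconvergent form [Col96]. It is a multiple of $f$ by condition 1, which contradicts condition 2. Thus only degree $0$ occurs, and condition 1 applies.

Since $U$ is compact and $a_p=a_p(\mathbf f_i)$ is a unit, $U-a_p$ is an invertible operator plus one of finite rank. Its cokernel is therefore a finite $\mathcal A$-module whose formation commutes with base change, and the quotient map is continuous.

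The cokernel is independent of $r$, because $a_p^{-1}U$ inverts the restriction maps. It is unchanged on passing to degree $\le J$ for large $J$, because $U-a_p$ is invertible on the quotient. So it is also the cokernel on $\mathcal N_i^{\rm fin}$.

Dividing further by all $T_v-a_v$ gives a coherent sheaf $\mathcal M$ on $\mathcal C_i$ with a section $[\mathbf f_i]$. Each fibre is the space of coinvariants of a nonzero finite-dimensional generalized eigenspace, so it is nonzero. At a regular point it is spanned by $[\mathbf f_i]$. Hence $\mathcal M/\text{torsion}$ is a line bundle, generated by $[\mathbf f_i]$ at regular points. Take $\mathfrak D_i=\operatorname{div}[\mathbf f_i]$ and $\ell_i(h)=[h]/[\mathbf f_i]$. ∎

Put $\ell=\ell_1\otimes\ell_2\otimes\ell_3$, $\ \mathfrak D=\sum\mathrm{pr}_i^*\mathfrak D_i$ and $U_T=U\otimes U\otimes U$.

## 5. Siegel–Eisenstein series

For a symmetric $3\times3$ matrix $T=(t_{ij})$ put $(b_1,b_2,b_3)=(2t_{23},2t_{13},2t_{12})$ and
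$$\Delta=4\det T=b_1b_2b_3+4t_{11}t_{22}t_{33}-\textstyle\sum t_{ii}b_i^2 .$$

### 5.1. Differential operators

A polynomial $Q(T)$ has *multidegree* $(d_i)$ if $Q(aTa)=\prod a_i^{d_i}Q(T)$ for diagonal $a$. Let $\partial_{ij}=\frac{1+\delta_{ij}}2\,\partial/\partial t_{ij}$. For a real analytic function $F(Z,\bar Z)$ on the Siegel space $\mathbb H_3$ define
$$\mathcal D_Q^{(m)}F(z)=Q\Big(\frac{\partial_V}{2\pi\mathrm i}\Big)\Big[\det(1-\rho V)^{-m}F\big(z+V(1-\rho V)^{-1},\bar z\big)\Big]_{V=0},\qquad \rho=(z-\bar z)^{-1},$$
at $z=\operatorname{diag}(z_1,z_2,z_3)$.

This is the Maass–Shimura operator, that is, the action of $Q\in U(\mathfrak p^+)$, followed by restriction to the diagonal. It takes weight $m$ to weight $(m+d_i)$, covariantly under $\mathrm{SL}_2(\mathbb R)^3$. Multiplying $Q$ by $t_{ii}$ composes it with the raising operator in $z_i$.

Put $\square_i^{(m)}=m\partial_{ii}+\sum_{j,k}t_{jk}\partial_{ij}\partial_{ik}$. The function $\det(1+RV)^{-m}\exp\operatorname{tr}(TV(1+RV)^{-1})$, with $R=\operatorname{diag}(R_i)$, is killed by $\partial/\partial R_i+\square_i^{(m)}$. Therefore
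$$\mathcal D^{(m)}_Q\,e(\operatorname{tr}TZ)=\big(e^{-\sum R_i\square_i^{(m)}}Q\big)(T)\;q_1^{t_{11}}q_2^{t_{22}}q_3^{t_{33}} . \tag{5.1}$$

From $\partial_{ij}\Delta^a=a(T^{-1})_{ij}\Delta^a$ one gets $\square_i^{(m)}\circ\Delta^a=\Delta^a\big(\square_i^{(m+2a)}+a(m+a-2)(T^{-1})_{ii}\big)$. In particular,
$$\square_i^{(4-l)}\circ\Delta^{l-2}=\Delta^{l-2}\,\square_i^{(l)} . \tag{5.2}$$

### 5.2. Garrett's integral

Take weights $(k_i,\psi_i)$ in the components of $X$ that contain the $\kappa_i(\mathcal C_i)$, and a character $\chi$. Put
$$\vartheta=\chi^{-1}|\cdot|^{s+1-K/2},\qquad \xi=\psi\vartheta^2|\cdot|^2=\psi\chi^{-2}|\cdot|^l,\qquad l=2s+4-K .$$
A *section* is a function $F$ on $\mathrm{GSp}_6$ that transforms on the left under the Siegel parabolic by
$$\delta\begin{pmatrix}\varrho\,{}^tD^{-1}&*\\0&D\end{pmatrix}=(\psi^2\vartheta^3|\cdot|^3)(\varrho)\,\xi(\det D)^{-1}.$$

Let $H\subset\mathrm{GSp}_6$ be the group of triples in $\mathrm{GL}_2^3$ with equal determinants. Write $\mathbf a(t)=\operatorname{diag}(t,1)$, $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\mathbf w=(w,w,w)$. Let $\mathbf n,\mathbf n^-$ denote upper and lower unipotent matrices. Let $U^0$ consist of the triples $(\mathbf n(c_i))$ with $\sum c_i=0$. Fix $\eta\in\mathrm{Sp}_6(\mathbb Z)$ with lower blocks
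$$C=\begin{pmatrix}1&1&1\\0&0&0\\0&0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&0&0\\-1&1&0\\-1&0&1\end{pmatrix}.$$
It represents the open $H$-orbit on the flag variety. Its stabilizer $H_0$ is generated by the centre $Z$, the group $U^0$ and the diagonally embedded $\mathbf a(t)$.

Let $F=\prod F_v$ be spherical outside $Np\infty$. Let $\mathcal G$ be its Eisenstein series multiplied by $L^{(Np)}(0,\xi)L^{(Np)}(-2,\xi^2)$. Let $\varphi'\in\bar\pi_1\otimes\bar\pi_2\otimes\bar\pi_3$ have $\bar{\mathbf e}$-Whittaker function $\prod W'_v$, normalized and spherical outside $Np\infty$. Then [PSRa]
$$\int_{Z(\mathbb A)H(\mathbb Q)\backslash H(\mathbb A)}\mathcal G\varphi'=L^{(Np)}(s)\prod_{v\mid Np\infty}Z_v,\qquad Z_v=\int_{ZU^0\backslash H(\mathbb Q_v)}F_v(\eta h)W_v'(h)\,dh . \tag{5.3}$$
The local Fourier coefficients are $\mathcal W_T(F_v)=\int F_v(\mathbf w\mathbf n(S))\mathbf e_v(-\operatorname{tr}TS)\,dS$.

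### 5.3. The local sections

**At infinity** take the standard section of scalar weight $m\equiv K\bmod 2$. Put $\mu=(l+m)/2$ and $\mu'=(l-m)/2$.

**At $p$** take the section supported in the big cell, with $F_p(\mathbf w\mathbf n(S))=\Phi(S)$, such that
$$\mathcal W_T(F_p)=\phi(T):=\prod_{i=1}^3 1_{\mathbf p\mathbb Z_p}(t_{ii})\,1_{\mathbb Z_p^\times}(b_i)\,(\psi_i\chi^{-1})_p(b_i).$$
On the support of $\phi$ we have $u:=\Delta/(b_1b_2b_3)\in\Gamma$.

Let $p^c$ be a multiple of $\mathbf p$ and of the $p$-conductors of $\chi$ and the $\psi_i$. Then $\Phi$ is supported in $p^{-c}\mathrm{Sym}_3(\mathbb Z_p)$ and is invariant under $\mathrm{Sym}_3(\mathbb Z_p)$. Moreover
$$F_p(\mathbf w\mathbf n(S)\mathbf n^-(S'))=\xi(\det(1+SS'))^{-1}\Phi((1+SS')^{-1}S),$$
so $F_p$ is invariant under $S'\in p^{2c}\mathrm{Sym}_3(\mathbb Z_p)$. Direct substitution shows that a triple of diagonal units $\operatorname{diag}(a_i,a_i')$ in $H$ acts by $\prod\psi_{i,p}(a_i')$. Thus
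$$F_p\ \text{ has level }\Gamma_0(p^{2c})\text{ and character }\psi_i\text{ in the $i$-th variable.} \tag{5.4}$$

**At $v\mid N$** let $\mathcal K_v\subset H(\mathbb Z_v)$ be the subgroup of level $(\Gamma_0(N_i))_i$, with the character $\boldsymbol\psi$ defined by the $\psi_i$. Write $L_v^*(s)$ for the Euler factor at $(K-2-s,\psi\bar\chi)$.

**Lemma 5.1.** *There are sections $F_v$, entire in $s$, and $F_v^*$, holomorphic for $\operatorname{Re}l<0$, both of type $(\mathcal K_v,\boldsymbol\psi)$, with the following properties.*

*(a) If $W_v'$ is the conjugate of the product of the normalized new vectors, then*
$$Z_v(F_v)=1,\qquad Z_v(F_v^*)=\pm\frac{L_v(s)}{\varepsilon_v(s)L_v^*(s)} .$$

*(b) For $\det T\neq0$, both $\mathcal W_T(F_v)$ and $\mathcal W_T(F_v^*)$ are Laurent polynomials in $\xi_v(v)$. They vanish for $T$ outside a lattice, and their coefficients are $p$-adically bounded uniformly in $T$.*

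*The sign and these polynomials depend on the characters only through their restrictions to $\mathbb Z_v^\times$.*

*Proof.* One computes $\delta(\eta\mathbf a(t)\eta^{-1})=\Theta(t)$, where $\Theta=\psi\vartheta|\cdot|$. Choose a finite sum with
$$\sum_b c_b\,\mathbf e_v(-bt)=\Theta(t)^{-1}1_{\mathbb Z_v^\times}(t)\qquad(t\in\mathbb Z_v).$$
Let $\Psi=\sum c_b\Psi_b$, where $\Psi_b$ is supported on $(\mathbf n(b),1,1)\mathcal K_v$ and is given there by $\boldsymbol\psi$. Define $F_v$ to be zero off the open orbit. For $g$ in the parabolic put
$$F_v(g\eta h)=\delta(g)\int_{H_0}\delta(\eta h_0\eta^{-1})^{-1}\Psi(h_0h)\,d_rh_0 ,$$
with right Haar measure. Unfolding gives
$$Z_v=\int_H\Psi(h)\int\Theta(t)|t|^{-2}W'_v(\mathbf a(t)h)\,d^\times t\,dh .$$
The function $W_v'(\mathbf a(t))$ is supported in $\mathbb Z_v$ and equals $1$ on units. So $Z_v$ is a fixed volume, which we scale to $1$.

The support of $\Psi$ has unit similitude. Hence on $\mathrm{Sp}_6(\mathbb Z_v)$ the section $F_v$ is a locally constant function whose values are Laurent polynomials in $\xi_v(v)$. The integral $\mathcal W_T$ stabilizes on a large lattice, independent of $s$ [Kar]. It is thus a finite sum of these finitely many values, multiplied by roots of unity and by powers of $v$ and of $\xi_v(v)$. It vanishes outside a lattice because $F_v$ has fixed level. This proves (b) for $F_v$.

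Next let $F_v^\vee$ be the same section for $\vartheta^*=\psi^{-1}\vartheta^{-1}$, so that $\xi^*=\xi^{-1}|\cdot|^4$. Put
$$F_v^*=\gamma_v(\xi^*|\cdot|^{-3})\,\gamma_v(\xi^{*2}|\cdot|^{-5})\int F_v^\vee(\mathbf w\mathbf n(S)\,\cdot\,)\,dS .$$
This is holomorphic for $\operatorname{Re}l<0$. The normalized intertwining operator multiplies the zeta integral, up to sign, by the $\gamma$-factor of the Weil–Deligne representation ([Ik], [Ram]; see [Chen, Theorem 1.1]). This gives (a).

Finally, by the functional equation of degenerate Whittaker functionals [Ik17],
$$\mathcal W_T(F_v^*)=\pm\,\xi_v(\Delta)|\Delta|_v^{-2}\,\mathcal W_T(F_v^\vee),$$
with a sign depending only on $T$ and $\xi_v(-1)$. This gives (b). ∎

For a set $\Sigma$ of primes dividing $N$, let $\mathcal G_\Sigma$ be the series formed with $F_v^*$ for $v\in\Sigma$ and with $F_v$ for the other $v\mid N$.

### 5.4. Fourier coefficients

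**Proposition 5.2.** *Let $s=j$ be an integer and $m=\max(l,4-l)$. Suppose that $\Sigma=\emptyset$ or $l<0$. Then $\mathcal G_\Sigma$ is regular at $j$, and there it is the holomorphic Siegel modular form*
$$\mathcal G_\Sigma=c_\infty\sum_{T>0}\Delta^{\mu-2}\phi(T)\,c_T\;e(\operatorname{tr}TZ),\qquad c_\infty=\frac{\mathrm i^{-3m}(2\pi)^{3\mu-2}2^{-3\mu'}}{\Gamma(\mu)\Gamma(2\mu-2)} .$$
*Here $T$ runs through a fixed lattice. Each $c_T$ is a Laurent polynomial in finitely many $\xi_v(v)$, $v\ne p$, with coefficients $p$-adically bounded uniformly in $T$.*

*Proof.* Only the big cell contributes, because of the support of $F_p$. So the $T$-th coefficient of the Eisenstein series is $\prod_v\mathcal W_T(F_v)$, and $\phi$ kills degenerate $T$. For $v\nmid Np$ the normalized factor is the Siegel series polynomial in $\mathbb Z[\xi_v(v)]$. It is $1$ for almost all $v$, and $0$ unless $T$ is half-integral at $v$ [ShiAr].

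By [Shi82], for $T$ of signature $(n_+,n_-)$ the archimedean factor is an entire function divided by $\Gamma_{n_+}(\mu)\Gamma_{n_-}(\mu')$. All coefficients are therefore regular at $j$, and hence so is $\mathcal G_\Sigma$.

At $s=j$ the pair $(\mu,\mu')$ is $(l,0)$ or $(2,l-2)$. So $\mu'$ is an integer $\le0$, and only $T>0$ survives. In both cases Shimura's formula reduces to
$$2^{-3-3\mu'}\,\mathrm i^{-3m}(2\pi)^{3\mu}\,\Gamma_3(\mu)^{-1}(\det T)^{\mu-2}e(\operatorname{tr}TZ).$$
Now use $\Gamma_3(\mu)=\pi^22^{3-2\mu}\Gamma(\mu)\Gamma(2\mu-2)$. ∎

## 6. Statement of the main result

Put $X_n=\{y\in X:\ |y(\gamma_0)^{p^n}-1|\le|\mathbf p|\}$. These affinoids exhaust $X$ and meet each component in a disc. On $X_n$ the function $\log y(\gamma_0)$ has norm $|\mathbf p|p^n$.

**Main Theorem.** *Let $p$ be any prime and let $\mathcal C_1,\mathcal C_2,\mathcal C_3$ be any three Coleman families. There is a unique meromorphic function $\mathcal L$ on $\mathcal C\times X$ with the following properties.*

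**1) Analyticity.** *Its polar divisor is at most $\mathfrak D\times X$. In particular it is analytic along $\{x\}\times X$ for every regular $x$.*

**2) Interpolation.** *For every regular $x$, every critical integer $j$, and every Dirichlet character $\chi\bmod Np^n$, including the trivial one,*
$$\mathcal L(x,(j,\chi))=\mathcal E_p(j)\,\frac{\Lambda(f_1\otimes f_2\otimes f_3,j,\bar\chi)}{\Omega(f_1)\Omega(f_2)\Omega(f_3)} .$$

**3) Growth.** *For every affinoid $\mathcal B\subset\mathcal C\setminus\mathfrak D$, the function $\lambda^{2n}\mathcal L$ is bounded on $\mathcal B\times X_n$ uniformly in $n$. Thus $\mathcal L(x,\cdot)=O(\log^{2\sigma(x)})$ for every $x\notin\mathfrak D$, classical or not.*

**4) Functional equation.** $\mathcal L(x,y)=\varepsilon(x,y)\,\mathcal L(x,y^*)$.

**5) Sharpness.** *Suppose that a regular point $x$ consists of stabilizations, of either slope, of three $p$-ordinary newforms of levels $N_i$. Let $x^0$ be the triple of ordinary stabilizations. Suppose that $L^*(x^0,y)\ne0$ for some critical $y$. Then for all $x'$ in a neighbourhood of $x$, the function $\mathcal L(x',\cdot)$ is not $o(\log^{2\sigma(x')})$.*

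**Example.** Take $p=3$ and three copies of the newform $f$ of weight $2$ and level $11$. It is ordinary, and $L(f\otimes f\otimes f,2)\neq0$ by [GK]. Also $\mathcal E_3(2)\ne0$, since each $\zeta_i(3)$ has complex absolute value $3^{-1/2}$. The curve $X_0(11)$ has no complex multiplication, so its Galois representation does not split at $3$ [Se68, IV, A.2.4]. Hence the stabilization of slope $1$ is regular [Bel, §2]. The exponent $2\sigma$ is therefore attained on open sets with $\sigma=1,2,3$. These sets contain classical points of arbitrarily large balanced weights.

**Remark.** We assert no interpolation at non-regular points. Nor do we treat unbalanced weights, where the periods change and a different function is expected.

### Outline of the proof

Theorem A evaluates $\ell$ on the pull-back of $\mathcal G_\Sigma$. Theorem B interpolates these numbers and bounds their growth, using the criterion of §10. In §9 we compare the different sets $\Sigma$.

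## 7. Critical values

In this section $\doteq$ means equality up to a nonzero factor that depends only on the families, on $\Sigma$ and on the component of $y$ in $X$.

For a critical $j$ and $m=\max(l,4-l)$, define $\nu_i$ by $k_1=m+\nu_2+\nu_3$ and its permutations. Explicitly, $\nu_i=j-k_i$ if $l\le2$, and $\nu_i=K-k_i-2-j$ if $l\ge2$. These are integers $\ge0$. Put $b^\nu=\prod b_i^{\nu_i}$ and
$$A_\Sigma(x,y)=\prod_{v\mid N,\ v\notin\Sigma}A_v(x,y)\prod_{v\in\Sigma}\frac{A_v(x,y^*)}{\varepsilon_v(x,y)} .$$

**Theorem A.** *Let $x$ be regular and $y$ critical, with $\Sigma=\emptyset$ or $l<0$. Let $Q$ have multidegree $(k_i-m)$ and satisfy $Q\equiv b^\nu \bmod (t_{11},t_{22},t_{33})$. Then*
$$\ell_x\big(c_\infty^{-1}\mathcal D_Q^{(m)}\mathcal G_\Sigma\big)\doteq A_\Sigma(x,y)\,L^*(x,y).$$

### 7.1. The linear form as a Petersson product

Drop the index $i$. Let $\varphi$ be the automorphic form of $f$, with normalized Whittaker function $\prod W_v$. Put $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)|\cdot|^{(k-1)/2}$. Then $W_p(\mathbf a(t))=\tilde\alpha(t)|t|^{1/2}1_{\mathbb Z_p}(t)$.

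Let $\varphi'_n\in\bar\pi$ have Whittaker components $\overline{W_v}$ for $v\ne p$, and at $p$
$$W_n'(g)=\big(\tilde\alpha(p)p^{-1/2}\big)^{-n}\psi_p(\det g)^{-1}\,W_p\big(\mathbf a(-1)\,g\,w^{-1}\mathbf a(p^n)\big).$$
For $u$ in a given compact set and $n$ large, $W_n'$ is right invariant under $\mathbf n(u)$, and
$$W_n'(\mathbf a(t)w\mathbf n(u))=\tilde\beta(t)^{-1}|t|^{1/2}1_{p^{-n}\mathbb Z_p}(t). \tag{7.1}$$

Since $W_p$ is a $U$-eigenvector, the average of $W_{n+1}'$ over $\mathbf n^-(p^n\mathbb Z_p)$ is $W_n'$. So an invariant pairing of $W'_n$ with a fixed smooth vector is independent of large $n$. Further, $\operatorname{diag}(a,a')$ sends $W_n'$ to $\tilde\alpha(a)^{-1}\tilde\beta(a')^{-1}|a'/a|^{1/2}W'_{n'}$, with $n'=n+\operatorname{ord}_p(a'/a)$. The stable value of such a pairing is therefore invariant under $\mathbf n(\mathbb Q_p)$ and is an eigenfunctional for the diagonal torus.

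**Lemma 7.1.** *Let $h$ be a nearly holomorphic form of the weight, character and tame level of $f$. For large $n$,*
$$\ell_x(h)=\frac{\int h\varphi_n'}{\int\varphi\varphi_n'},\qquad \int\varphi\varphi_n'\doteq(-2)^{-k}\,\Omega(f)\neq0 .$$

*Proof.* By the remarks above, $h\mapsto\int h\varphi'_n$ is a nonzero functional on forms of level $N_ip^n$ with the $U$- and $T_v$-eigenvalues of $f$. By Proposition 4.1 it is a nonzero multiple of $\ell_x$.

The Rankin–Selberg method expresses $\int\varphi\varphi_n'$, up to a constant, as $L^{(N_ip)}(1,\operatorname{Ad}\pi)$ times the integrals $\int W_vW_v'(\mathbf a(t))\,d^\times t$ for $v\mid N_ip\infty$. At infinity this integral is $(4\pi)^{-k}\Gamma(k)$. At $v\mid N_i$ it is $(1-|a_v|^2v^{-k})^{-1}$, which is constant in the family [Miy, Theorem 4.6.17].

At $p$ it equals $\int W_n'(\mathbf a(t))\tilde\alpha(t)|t|^{1/2}d^\times t$. We use the local functional equation [JL, Theorem 2.18]:
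$$\int W(\mathbf a(t)w^{-1})\tilde\beta(t)^{-1}|t|^{\frac12-z}d^\times t=\gamma(|\cdot|^z)\,\gamma\big(\tfrac\beta\alpha|\cdot|^z\big)\int W(\mathbf a(t))\tilde\alpha(t)^{-1}|t|^{z-\frac12}d^\times t .$$
Take $W=\mathbf a(p^n)W_p$ and let $z\to0$. The integral at $p$ becomes $\psi_p(-1)(1-p^{-1})^{-1}\gamma(\beta/\alpha)$. Finally $\psi_p(-1)\doteq(-1)^k$. ∎

### 7.2. The integral at $p$

**Lemma 7.2.** *With the vectors $W'_n$ for large $n$, we have $Z_p\doteq\prod_{i=0}^3\gamma(\zeta_i)^{-1}$.*

*Proof.* Let $\operatorname{Re}s$ be large, and let $\Phi$ for now be any Schwartz function. Write $(S_1,S_2,S_3)=(S_{23},S_{13},S_{12})$. We claim that
$$Z_p\doteq\zeta_1\zeta_2\zeta_3(-1)\,\gamma(\zeta_0)^{-1}\int\Phi(S)\prod_{i=1}^3\zeta_i(S_i)\,\frac{dS_i}{|S_i|}\,dS_{ii}. \tag{7.2}$$

Use the coordinates $h_i=\mathbf n(c_i)\,w\operatorname{diag}(a_i,\varrho/a_i)\,\mathbf n(u_i)$. Put $c=\sum c_i$ and $\tau_1=\varrho/(a_2a_3)$, and define $\tau_2,\tau_3$ cyclically. The $\tau_i$ are coordinates on the torus modulo $Z$. The measure is $|\tau_1\tau_2\tau_3|^{-1}dc\prod d^\times\tau_i\,du_i$. Multiplying out the lower blocks of $\eta h$ gives
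$$F_p(\eta h)=(\psi^2\vartheta^3|\cdot|^3)(\varrho)\,\xi(ca_1a_2a_3)^{-1}\Phi(S),$$
where $S_i=-\tau_i/c$ and $S_{11}=u_1+S_2S_3/S_1$, and so on cyclically.

Suppose first that $S_1S_2S_3\ne0$ on the support of $\Phi$. Then the $u_i$ stay in a compact set, and (7.1) applies. The integrand becomes
$$\mathbf e_p(-c)\,\xi(c)^{-1}\,\Phi(S)\prod_{i=1}^3\zeta_i(\tau_i)\;dc\prod d^\times\tau_i\,du_i ,$$
where, for fixed $S$, the variable $c$ is restricted to a ball that grows with $n$. We have $\zeta_1\zeta_2\zeta_3\,\xi^{-1}|\cdot|=\zeta_0$. The stable integral $\int\mathbf e_p(-c)\zeta(c)\,dc/|c|$ equals $\gamma(\zeta)^{-1}$. This proves (7.2) for such $\Phi$.

In general, both sides of (7.2) are distributions in $\Phi$, invariant under translation of the $S_{ii}$. Both are eigendistributions for the torus, which scales $S_1,S_2,S_3$ independently. They agree and are nonzero on the open orbit, so their eigencharacters coincide. Their difference is supported on $S_1S_2S_3=0$. It vanishes because the $i$-th scaling acts trivially on $S_i=0$ while $\zeta_i\neq1$.

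For our $\Phi$, integrating over the $S_{ii}$ sets $t_{ii}=0$ in $\phi$. On units, $\zeta_i=(\psi_i\chi^{-1})_p$. Tate's functional equation therefore evaluates the remaining integral as $\prod_{i=1}^3(1-p^{-1})\zeta_i(-1)\gamma(\zeta_i)^{-1}$. ∎

### 7.3. The integral at infinity

**Lemma 7.3.** *Apply $b^\nu\in U(\mathfrak p^+)$ to the section of weight $m$. Then, for all $s$,*
$$Z_\infty\doteq(-2)^{-K}c_\infty\,\Gamma_{\mathbb C}(s)\prod_i\Gamma_{\mathbb C}(s-k_i+1).$$

*Proof.* Put $d_i=k_i-m$, $|\nu|=\sum\nu_i$ and $t_i=\operatorname{Im}z_i$. The automorphy factor of $\eta$ is $\tau(Z)=\sum_{i,j}Z_{ij}$. In §5.1 the two arguments of $F$ differ by $(z-\bar z)(1-\rho V)^{-1}$. Hence
$$\mathcal D^{(m)}_{b^\nu}\big[\det(\operatorname{Im}Z)^{\mu'}\tau^{-\mu}\bar\tau^{-\mu'}\big]=(t_1t_2t_3)^{\mu'}\bar\tau^{-\mu'}\,\mathcal D^{(\mu)}_{b^\nu}[\tau^{-\mu}] .$$
It follows that
$$Z_\infty\doteq I(\mu,\mu'):=\int\mathcal D^{(\mu)}_{b^\nu}[\tau^{-\mu}]\;\bar\tau^{-\mu'}e(-\bar\tau)\prod t_i^{\mu+d_i-2}dt_i\;d\operatorname{Re}\tau .$$
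For large real $s$, both $I(\mu,\mu')$ and $I(\mu,0)$ converge absolutely.

*Reduction to $\mu'=0$.* Apart from $\bar\tau^{-\mu'}e(-\bar\tau)$, the integrand with its measure is homogeneous of degree $M=2\mu+|\nu|-2=s+\mu'$. Integrating along rays gives
$$I(\mu,\mu')=(2\pi\mathrm i)^{\mu'}\,\Gamma(s)\,\Gamma(M)^{-1}I(\mu,0).$$

*A harmonic representative.* By integration by parts, $I(\mu,0)$ depends only on $b^\nu$ modulo the $t_{ii}$. Suppose that $2\mu$ is a large integer. If $T$ is the Gram matrix of $v_1,v_2,v_3\in\mathbb R^{2\mu}$, then $4\square_i^{(\mu)}$ is the Laplacian in $v_i$.

Let $G_d(v,\omega)$ be the harmonic polynomial in $v$ congruent to $(v\cdot\omega)^d$ modulo $v\cdot v$. On unit vectors it is the monic Gegenbauer polynomial of index $\mu-1$. Using the probability measure on the unit sphere, put
$$Q_0(T)=4^{|\nu|}(\mu)_{|\nu|}\prod_i\frac{\nu_i!}{d_i!}\int\prod_iG_{d_i}(v_i,\omega)\,d\omega .$$
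This polynomial is killed by the $\square_i^{(\mu)}$. By Wick's formula it is congruent to $b^\nu$.

Dougall's formula [AAR, §6.8], for Gegenbauer polynomials of index $\mu-1$, states that
$$\int C_{d_1}C_{d_2}C_{d_3}\,d\omega=\frac{(2\mu-2)_{|\nu|}}{(\mu)_{|\nu|}}\prod_i\frac{(\mu-1)_{\nu_i}}{\nu_i!} .$$
The leading coefficient of $C_d$ is $2^d(\mu-1)_d/d!$. At the matrix $\mathbf 1$ with all entries $1$ we thus get
$$Q_0(\mathbf 1)=(2\mu-2)_{|\nu|}\prod_i\frac{(\mu-1)_{\nu_i}}{(\mu-1)_{d_i}} .$$

*Evaluation.* Insert $\tau^{-\mu}=\frac{(-2\pi\mathrm i)^\mu}{\Gamma(\mu)}\int_0^\infty t^{\mu-1}e(t\operatorname{tr}\mathbf 1Z)\,dt$. By (5.1) and Fourier inversion in $\operatorname{Re}\tau$,
$$I(\mu,0)=\frac{(-2\pi\mathrm i)^\mu}{\Gamma(\mu)}\,Q_0(\mathbf 1)\prod_i\frac{\Gamma(\mu+d_i-1)}{(4\pi)^{\mu+d_i-1}} .$$
The same computation with $b^\nu$ gives this formula with a rational function of $\mu$ in place of $Q_0(\mathbf 1)$. So the result holds for all large $\mu$.

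Since $\mu-1+\nu_i=s-k_i+1$, we obtain
$$Z_\infty\doteq\mathrm i^{-m}(2\pi)^{\mu+\mu'}(4\pi)^{-3\mu-2|\nu|}\,\frac{\Gamma(s)\prod\Gamma(s-k_i+1)}{\Gamma(\mu)\Gamma(2\mu-2)} .$$
Divide by $c_\infty$ and use $K=3m+2|\nu|$. ∎

*Proof of Theorem A.* Images of raising operators are orthogonal to holomorphic cusp forms, so we may take $Q=b^\nu$. The level subgroup of $H(\hat{\mathbb Z})$ has full determinant. Hence the left side of (5.3) is a fixed multiple of the triple Petersson product, taken with probability measures. Insert Lemmas 5.1(a), 7.2 and 7.3, continue to $s=j$, and apply Lemma 7.1. The factors $(-2)^{-K}$ cancel. ∎

## 8. Modular distributions and their growth

Fix $\Sigma$ and the components of $X$ in which $\kappa=(\kappa_1,\kappa_2,\kappa_3)$ and $y$ vary. Extend $k_i$ and $j$ to analytic functions, by $j=\log y(\gamma_0)/\log\gamma_0$ and likewise for $k_i$.

For $v\ne p$, the number $\xi_v(v)$ is a fixed $p$-adic unit times $(\kappa_1\kappa_2\kappa_3y^{-2})[v]$. So the $c_T$ are uniformly bounded analytic functions of $(\kappa,y)$.

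Introduce a fifth variable $a$ with $|a|\le p^{1/3}$. Recall that $u=\Delta/(b_1b_2b_3)$ lies in $\Gamma$ on the support of $\phi$. Define
$$\mathcal H(\kappa,y,a)=\sum_{T>0,\ \phi(T)\ne0}c_T\cdot e^{-\sum R_i\square_i^{(K-2j)}}\Big[u^a\prod_i(y/\kappa_i)[b_i]\Big](T)\;q_1^{t_{11}}q_2^{t_{22}}q_3^{t_{33}} .$$

Take classical $\kappa$ and critical $y$, with $\Sigma=\emptyset$ or $l<0$. By Proposition 5.2 and (5.1), $\mathcal H=c_\infty^{-1}\mathcal D^{(m)}_Q\mathcal G_\Sigma$ in each of the following cases.

- **(L)** $l\le2$, $a$ is an integer with $0\le a\le\min(j-k_i)$, and $Q=u^ab^\nu$.
- **(R)** $l\ge2$, $a=l-2$, and $Q=b^\nu$.

Case (R) uses (5.2). In both cases $Q$ is a polynomial as in Theorem A.

Let $\mathfrak S$ be the region $0\le a\le\min(j-k_i)$, $l<0$, in the coordinates $(k_1,k_2,k_3,j,a)$. The direction $(10,10,10,12,1)$ is interior to it. So it contains a cube of side $d$ at distance $O(d)$ from the origin, for every $d$.

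Combine this with the description in §1 of the points near a regular point. In local coordinates, the points $(x,y,a)$ with $x$ regular and integer parameters in $\mathfrak S$ are dense in an open subset of $\mathbb Z_p^5$. Hence:
$$\text{these points are Zariski dense in every component of }\ \mathcal C\times X\times\{|a|\le1\}. \tag{8.1}$$

**Theorem B.** *There is a meromorphic function $\mathcal L_\Sigma$ on $\mathcal C\times X$ that has properties 1) and 3) of the Main Theorem and satisfies*
$$\mathcal L_\Sigma(x,y)=A_\Sigma(x,y)L^*(x,y)$$
*whenever $x$ is regular, $y$ is critical, and either $\Sigma=\emptyset$ or $l<0$.*

*Proof.* Fix $|\mathbf p|\le\rho<\rho'<1$, and restrict to $|\kappa_i(\gamma_0)-1|\le\rho'$. Constants below do not depend on $n$ or $b$.

*Step 1: partial series.* The coefficient in $\mathcal H$ of $R^e=\prod R_i^{e_i}$ times a monomial in the $q_i$ is a finite sum
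$$\sum_{g\in\Gamma}c_g(\kappa,j,a)\,y(g).$$
Each $\square_i$ has order two and integral coefficients. So $c_g$ is a polynomial in $j$ of degree $\le2|e|$, whose coefficients are bounded by $C^{|e|+1}$.

For $b\in\Gamma$ define $\mathcal H_{b,n}(\kappa,t,a)$ by replacing each such sum with
$$\sum_{g\in b\Gamma^{p^n}}c_g(\kappa,t,a)\,(g/b)^t,\qquad |t|\le p^{n+1/3}.$$
The power $(g/b)^t$ is analytic and of norm $1$ on this disc. So the coefficient of $R^e$ is bounded by $C^{|e|+1}p^{(2n+1)|e|}$.

For $y\in X_n$ we have $|j|\le p^n$, and $y(g)=g^j$ on $\Gamma^{p^n}$. Hence
$$\mathcal H(\kappa,y,a)=\sum_{b\in\Gamma/\Gamma^{p^n}}y(b)\,\mathcal H_{b,n}(\kappa,j,a). \tag{8.2}$$

*Step 2: divisibility.* The operator $U_T$ multiplies $R^e$ by $p^{|e|}$. So there is a fixed $n_0\ge4$ such that
$$U_T^{2n+n_0}\mathcal H_{b,n}=\sum_eg_e\,P_1^{e_1}P_2^{e_2}P_3^{e_3},\qquad \|g_e\|\le Cp^{-2|e|},$$
where the $g_e$ are power series in $q_1,q_2,q_3$ alone.

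*Step 3: level.* Take an integer point of $\mathfrak S$, with $\kappa_i(\gamma_0)=\gamma_0^{k_i}$ and $t=j$. Then $\psi_i$ is defined modulo $N_i\mathbf p$. By orthogonality, $\mathcal H_{b,n}$ is a linear combination of series $\mathcal H(\kappa,(j,\chi),a)$ with $\chi$ defined modulo $N\mathbf pp^n$.

By (L) and (5.4), it is a nearly holomorphic triple form of level $N_i\mathbf p^2p^{2n}$ and character $\psi_i$ in $z_i$. The operator $U_T^{2n+n_0}$ lowers the levels to $N_i\mathbf p$. Thus $g_e\prod E(q_i)^{2e_i}$ is a holomorphic triple form of weight $(k_i)$ on $\prod\Gamma_1(N_i\mathbf p)$.

*Step 4: overconvergence.* Apply Theorem C of §10 to each $g_e\prod E(q_i)^{2e_i}$, and sum using (8.2). Over any affinoids $\mathcal B_i$ on which $|\kappa_i(\gamma_0)-1|\le\rho$, we obtain
$$U_T^{2n+n_0}\mathcal H\in\mathcal N_1(r)\hat\otimes\mathcal N_2(r)\hat\otimes\mathcal N_3(r)\hat\otimes\mathcal O(X_n\times\{|a|\le1\}).$$
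Neither $r$ nor the bound for the norm depends on $n$. Put
$$\mathcal L_\Sigma(x,y,a)=\lambda^{-2n-n_0}\,\ell\big(U_T^{2n+n_0}\mathcal H\big).$$
Since $\ell U_T=\lambda\ell$, these functions glue as $n$ and the $\mathcal B_i$ vary. They have properties 1) and 3).

*Step 5: the values.* Multiply $\mathcal L_\Sigma$ by a constant on each component. Theorem A then gives the value $A_\Sigma L^*$ in cases (L) and (R). In case (L) this value does not depend on $a$. By (8.1), $\mathcal L_\Sigma$ is independent of $a$. Every critical point falls under (L) or (R) for some $a$, which completes the proof. ∎

## 9. Proof of the Main Theorem

### Analyticity

Put $\mathcal L=\mathcal L_\emptyset/A_\emptyset$. By Theorem B and (8.1), $A_\Sigma\mathcal L=\mathcal L_\Sigma$ for every $\Sigma$. So $\mathcal L$ is a regular section of $\mathcal O(\mathfrak D\times X)$ outside the common zeros of the $A_\Sigma$. These zeros form the set
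$$\bigcup_{v\mid N}\{A_v(x,y)=A_v(x,y^*)=0\}.$$

For regular $x$ the $\pi_{i,v}$ are tempered. Hence the poles of $L_v(s)$ have $\operatorname{Re}s\le(K-3)/2$, while those of $L_v^*(s)$ have $\operatorname{Re}s\ge(K-1)/2$. The resultant of the two Laurent polynomials in $y[v]$ is therefore a nonzero function on $\mathcal C$.

So the common zeros lie over a divisor of $\mathcal C$. They contain no component of any $\{x\}\times X$, because $A_v$ has constant term $1$. They thus have codimension at least $2$. Since $\mathcal C\times X$ is smooth, 1) follows.

### Interpolation and functional equation

At a critical point with $l\ge2$ we have $A_\emptyset\neq0$. At a critical point with $l<0$ some $A_\Sigma$ is nonzero. In both cases $\mathcal L=L^*$.

The involution $y\mapsto y^*$ sends $l$ to $4-l$. So (2.1) gives 4) at the critical points with $l<0$, and then everywhere by (8.1). Now 4) and (2.1) give $\mathcal L=L^*$ at the remaining points $l=0,1$. This proves 2). Uniqueness follows from (8.1).

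### Growth

Work on one component of $X$. The supremum norm on a disc is multiplicative. Therefore
$$\|\mathcal L(x,\cdot)\|_{X_n}\le\|\mathcal L_\emptyset(x,\cdot)\|_{X_n}\big/\|A_\emptyset(x,\cdot)\|_{X_0} .$$
The denominator is bounded below on $\mathcal B$, because the Taylor coefficients of $A_\emptyset$ in $y$ have no common zero. This proves 3).

### Sharpness

Apply the above to the ordinary families through $x^0$. Work on the component of $X$ that contains the given critical point, and keep its integer $j$. There $\mathcal L_\emptyset(x^0,\cdot)$ is nonzero and bounded.

It is also defined, up to a scalar, over a discretely valued field. Indeed, for $\Sigma=\emptyset$ the $c_T$ involve only a fixed number field and roots of unity of order prime to $p$, and $\ell_{x^0}$ is defined over a finite extension of $\mathbb Q_p$.

Weierstrass preparation and the boundedness of $A_\emptyset$ now give $|\mathcal L(x^0,y_n)|\ge c>0$ for points $y_n=(j,\chi_n)$ with $\chi_n$ of large $p$-conductor $p^n$.

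At $y_n$ the factor $\mathcal E_p$ is $\lambda^{-2n}$ times a number that does not depend on the choice of stabilizations. So 2) gives
$$|\lambda(x)^{2n}\mathcal L(x,y_n)|\ge c'>0 .$$
By 3), the analytic functions $x'\mapsto\lambda(x')^{2n}\mathcal L(x',y_n)$ are uniformly bounded near $x$, hence equicontinuous. The lower bound therefore holds on a neighbourhood of $x$ that does not depend on $n$. Since $y_n\in X_n$, this proves 5). ∎

## 10. Criterion of overconvergence

Fix $|\mathbf p|\le\rho<\rho'<1$ in $p^{\mathbb Q}$, and a constant $C_0$. Consider the polydiscs $\mathbb D\subset\mathbb D'$ in the variables $(\kappa_i(\gamma_0)-1,\ t,\ a)$, with radii
$$(\rho,\rho,\rho,\ p^n,\ 1)\qquad\text{and}\qquad(\rho',\rho',\rho',\ p^{n+1/3},\ p^{1/3}).$$
We view $(k_1,k_2,k_3,t,a)\in\mathbb Z^5$ as a point of $\mathbb D$ through $\kappa_i(\gamma_0)=\gamma_0^{k_i}$.

**Theorem C.** *Let $g\in\mathcal O(\mathbb D')[[q_1,q_2,q_3]]$ have coefficients of norm $\le1$. Suppose that for every $d\ge1$ there is a cube of $d^5$ consecutive integer points, with $0\le k_i\le C_0d$, at each of which*
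$$g\in\bigotimes_iM_{k_i}(\Gamma_1(N_i\mathbf p)).$$
*Then $h=g/\prod E_{\kappa_i}(q_i)$ is an analytic function of norm $\le C$ on $\prod Z_i(r)\times\mathbb D$. The constants $r>0$ and $C$ depend neither on $g$ nor on $n$. If the values of $h$ on the cubes lie in one diamond eigenspace, then so does $h$.*

*Proof.* Write $\|\cdot\|_r$ for the supremum norm at radius $r$, and fix a small $r_0>0$.

*A Bernstein inequality.* For $f\in M_k(\Gamma_1(N_i\mathbf p))$ we claim that
$$\|f/E_k\|_{r_0}\le C^{k+1}\|f/E_k\|_0 . \tag{10.1}$$
The quotient $f/E^k$ is a rational function of degree $O(k)$ on $X_1(N_i\mathbf p)$. By the slope formula [BPR, §5], the logarithm of its absolute value has slopes bounded by that degree along any path joining two type 2 points of the Berkovich curve. Both norms are maxima over fixed finite sets of such points, namely the Shilov boundaries. Since $E^k/E_k$ is uniformly bounded, (10.1) follows. It extends to triple forms, one variable at a time.

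*Three circles.* For an analytic function $F$ on $\prod Z_i(r_0)\times\mathbb D$ and rational $0<\delta<1$,
$$\|F\|_{\delta r_0}\le\|F\|_0^{1-\delta}\,\|F\|_{r_0}^{\delta}. \tag{10.2}$$
Indeed, Laurent expansion on the products of the boundary annuli writes $\log\|F\|_r$ as a supremum of affine functions of $r>0$. So it is convex, and it is continuous at $r=0$.

*Interpolation.* Let $h_d$ be the polynomial of degree $<d$ in each of the five variables that agrees with $h$ on the $d$-th cube. It is obtained by successive Weierstrass divisions by polynomials whose roots lie in the smaller discs. Such a division does not increase the norm on $\mathbb D'$. It follows that, on $\mathbb D$ and in the $q$-expansion norm,
$$\|h-h_d\|_0\le\epsilon^d,\qquad \epsilon=\max(\rho/\rho',\,p^{-1/3})<1 . \tag{10.3}$$

To bound $\|h_d\|_{r_0}$, first interpolate in $(t,a)$ at a fixed weight $(k_1,k_2,k_3)$ of the cube. The coefficient of $t^ea^{e'}$ is a classical form of that weight divided by $\prod E_{k_i}$, and its $q$-expansion norm is $\le p^{-ne}$. By (10.1) the resulting polynomial has $r_0$-norm $\le C^d$ on $|t|\le p^n$, $|a|\le1$.

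Next interpolate in the three weights. The Lagrange denominators have absolute value $|\mathbf p^{d-1}e!\,(d-1-e)!|\ge p^{-3d}$. Hence $\|h_d\|_{r_0}\le C_1^d$, with $C_1\geq 1$ independent of $g$ and $n$.

*Conclusion.* By (10.2) and (10.3),
$$\|h_{d+1}-h_d\|_{\delta r_0}\le\epsilon^{(1-\delta)d}\,C_1^{\delta(d+1)} .$$
Choose $\delta$ with $\epsilon^{1-\delta}C_1^\delta<1$. Then the $h_d$ converge at radius $r=\delta r_0$, with a uniform bound. By (10.3) the limit has $q$-expansion $h$. The last assertion holds because each $h_d$ is a linear combination of values of $h$ on a cube. ∎

## References

[AAR] G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge Univ. Press, 1999.

[AI] F. Andreatta, A. Iovita, *Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms*, Duke Math. J. 170 (2021).

[AKW] B. Advocaat, I. Kiming, G. Wiese, *A conjecture of Coleman on the Eisenstein family*, arXiv:2207.03822.

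[Bel] J. Bellaïche, *Critical $p$-adic $L$-functions*, Invent. Math. 189 (2012).

[Boe-Pa] S. Böcherer, A. Panchishkin, *Admissible $p$-adic measures attached to triple products of elliptic cusp forms*, Doc. Math., Extra Vol. Coates (2006).

[BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of non-Archimedean analytic curves*, Contemp. Math. 605 (2013).

[Buz] K. Buzzard, *Eigenvarieties*, LMS Lecture Note Ser. 320 (2007).

[Chen] S.-Y. Chen, *Gamma factors for the Asai cube representation*, arXiv:1904.07844.

[Co-PeRi] J. Coates, B. Perrin-Riou, *On $p$-adic $L$-functions attached to motives over $\mathbb Q$*, Adv. Stud. Pure Math. 17 (1989).

[Col96] R. Coleman, *Classical and overconvergent modular forms*, Invent. Math. 124 (1996); *Classical and overconvergent modular forms of higher level*, J. Théor. Nombres Bordeaux 9 (1997).

[CoPB] R. Coleman, *$p$-adic Banach spaces and families of modular forms*, Invent. Math. 127 (1997).

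[CoM] R. Coleman, B. Mazur, *The eigencurve*, LMS Lecture Note Ser. 254 (1998).

[Das] S. Dasgupta, *Factorization of $p$-adic Rankin $L$-series*, Invent. Math. 205 (2016).

[Dis] D. Disegni, *Local Langlands correspondence, local factors, and zeta integrals in analytic families*, arXiv:1807.10488.

[Ga87] P. Garrett, *Decomposition of Eisenstein series: Rankin triple products*, Ann. of Math. 125 (1987).

[GK] B. Gross, S. Kudla, *Heights and the central critical values of triple product $L$-functions*, Compositio Math. 81 (1992).

[GPR] A. Graham, V. Pilloni, J. Rodrigues Jacinto, *$p$-adic interpolation of Gauss–Manin connections on nearly overconvergent modular forms and $p$-adic $L$-functions*, preprint (2023).

[GS] M. Greenberg, M. Seveso, *Triple product $p$-adic $L$-functions for balanced weights*, Math. Ann. 376 (2020).

[HsY] M.-L. Hsieh, S. Yamana, *Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture*, arXiv:1906.10474.

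[Ik] T. Ikeda, *On the functional equations of the triple $L$-functions*, J. Math. Kyoto Univ. 29 (1989); *On the location of poles of the triple $L$-functions*, Compositio Math. 83 (1992).

[Ik17] T. Ikeda, *On the functional equation of the Siegel series*, J. Number Theory 172 (2017).

[IZ] T. Ibukiyama, D. Zagier, *Higher spherical polynomials*, MPIM preprint (2014).

[JL] H. Jacquet, R. Langlands, *Automorphic Forms on GL(2)*, Lecture Notes in Math. 114, 1970.

[Kar] M. Karel, *Functional equations of Whittaker functions on $p$-adic groups*, Amer. J. Math. 101 (1979).

[Miy] T. Miyake, *Modular Forms*, Springer, 1989.

[Pa94] A. Panchishkin, *Motives over totally real fields and $p$-adic $L$-functions*, Ann. Inst. Fourier 44 (1994).

[Pa06] A. Panchishkin, *$p$-adic Banach modules of arithmetical modular forms and triple products of Coleman's families*, arXiv preprint (2006).

[PSRa] I. Piatetski-Shapiro, S. Rallis, *Rankin triple $L$-functions*, Compositio Math. 64 (1987).

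[Ram] D. Ramakrishnan, *Modularity of the Rankin–Selberg $L$-series, and multiplicity one for SL(2)*, Ann. of Math. 152 (2000).

[Se68] J.-P. Serre, *Abelian $\ell$-adic Representations and Elliptic Curves*, Benjamin, 1968.

[Shi82] G. Shimura, *Confluent hypergeometric functions on tube domains*, Math. Ann. 260 (1982).

[ShiAr] G. Shimura, *Arithmeticity in the Theory of Automorphic Forms*, AMS, 2000.

[Urb] E. Urban, *Nearly overconvergent modular forms*, in: Iwasawa Theory 2012, Springer, 2014.
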